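\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Fin}{\mathsf{FinSet}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Csp}{\mathrm{Csp}}
\newcommand{\bCsp}{\mathbf{Csp}}
\newcommand{\dCsp}{\mathbb{C}\mathsf{sp}}
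\newcommand{\op}{\mathrm{op}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\dbl}{\mathrm{dbl}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\title{Automatic Coherence for Cospans:\\ The Universal Property of Open Systems in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isomorphism classes of cospans of finite sets form the free symmetric monoidal category on a special commutative Frobenius monoid. Once cospans are no longer taken up to isomorphism, one expects that monoid to need coherence laws. We prove that it needs none. Let $\A$ be any category with finite colimits and $\C$ any symmetric monoidal $\infty$-category, for instance one underlying a bicategory. Every symmetric monoidal functor from isomorphism classes of cospans in $\A$ to the homotopy category of $\C$ lifts to a fully coherent one, and the space of lifts is contractible. The main step is that the inclusion of $\A$ into its cospans is an epimorphism of symmetric monoidal $\infty$-categories. We deduce universal properties for decorated cospans and for structured cospans of graphs, and we extend the Fong--Spivak theorem on hypergraph categories to every dimension. A companion result treats double functors into equipments.
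\end{abstract}

\section{Introduction}

Many open systems are built by wiring smaller systems together so that they share variables. Cospans describe the wiring, and structured or decorated cospans describe the systems \cite{BC,Fong,BCV}. When cospans are taken up to isomorphism, two theorems organize the subject. Lack \cite{Lack} and Rosebrugh, Sabadini, and Walters \cite{RSW} proved that cospans of finite sets form the free symmetric monoidal category on a special commutative Frobenius monoid. Fong and Spivak \cite{FS} proved that hypergraph categories, whose objects all carry such monoids, amount to lax monoidal functors on cospans. Thanks to the first theorem, one can give a semantics to a language of networks by checking a handful of equations.

Isomorphism classes forget the symmetries of a system and the maps between systems, so open systems are now usually assembled into double categories. Patterson \cite{Patterson} showed that universal properties remove most of the coherence checks from the \emph{construction} of these double categories. The problem of mapping \emph{out} of them remains. Baez \cite{Baez} observes that each of their objects is a categorified Frobenius monoid, and proposes hypergraph double categories as a common framework. To extend the two theorems, one has to know which laws a categorified special Frobenius monoid should obey. Each of its equations becomes an invertible 2-cell. One then expects a pentagon, a hexagon, many further laws involving the Frobenius and special cells, and a new layer of laws in each higher dimension.

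We show that no such list is needed. Write $\Csp(\A)$ for the symmetric monoidal $\infty$-category of cospans in an ordinary category $\A$ with finite colimits, and $h\C$ for the homotopy category of $\C$. Our main theorem says that, for every symmetric monoidal $\infty$-category $\C$, the map
\[
\Map^\otimes(\Csp(\A),\C)\longrightarrow \Map^\otimes(h\Csp(\A),h\C)
\]
between spaces of symmetric monoidal functors is an equivalence. In particular, suppose an object of a symmetric monoidal bicategory satisfies the axioms of a special commutative Frobenius monoid up to unspecified isomorphisms. Then the isomorphisms can be chosen to satisfy every coherence law that holds for cospans, and the result is essentially unique.

The known higher universal properties of cospans are of a different kind. They concern $(\infty,2)$-categories in which the backward legs become \emph{adjoints} of the forward legs \cite{GR,Macpherson}, and Neuhauser \cite{Neuhauser} has recast them in terms of rigid commutative algebras. They start from a coherent functor on $\A$ and rely on noninvertible 2-cells. In our theorem the target has no noninvertible 2-cells, so adjointness cannot determine the backward legs. Harpaz \cite{Harpaz} determines backward legs by ambidexterity, for spans of $\pi$-finite spaces and colimit-preserving functors. Menni, Sabadini, and Walters \cite{MSW} give a two-dimensional universal property for cospans of monotone surjections. Ramzi \cite{Ramzi} proved that commutative separable algebras lift uniquely from the homotopy category of an \emph{additive} $\infty$-category. That is the part of our problem concerning the multiplication and unit. We need it without additivity and prove it in Appendix~\ref{app} as a tool. As far as we know, the universal property of $\Csp(\A)$ is new even when $\A=\Fin$ and the target is a bicategory.

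By an \define{$\infty$-category} we mean an $(\infty,1)$-category, following \cite{HA}. As usual, a symmetric monoidal bicategory is regarded as a symmetric monoidal $\infty$-category by discarding its noninvertible 2-cells. A symmetric monoidal equipment gives one through its bicategory of proarrows \cite{Shulman}. We write $\Spc$ for spaces and $\PSh(\C)$ for presheaves under Day convolution, enlarging the universe when necessary. Composites are written in the order used for functions.

We prove the main theorem in Section~\ref{sec:main}. The idea is to pass to categories of modules, where the backward legs do become adjoints, and to return by taking traces. In Section~\ref{sec:open} we deduce the Fong--Spivak theorem in all dimensions and the universal properties of decorated and structured cospans. Section~\ref{sec:equip} treats the arrows and noninvertible cells of the double category of cospans.

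\section{Cospans as a Free Symmetric Monoidal $\infty$-Category}\label{sec:main}

Throughout, $\A$ is a small ordinary category with finite colimits, symmetric monoidal under coproduct.

\subsection{Cospans and Separable Algebras}

Let $\bCsp(\A)$ be the symmetric monoidal bicategory of cospans in $\A$ and maps of cospans. Let $\K=\Csp(\A)$ be its underlying $\infty$-category. Thus $\Map_\K(a,b)$ is the groupoid of cospans $a\to m\leftarrow b$, and $h\K$ is the usual category of isomorphism classes of cospans. A morphism $f\colon a\to b$ gives cospans
\[
\iota f=(a\xrightarrow{f} b=b),\qquad f^\dagger=(b=b\xleftarrow{f}a),
\]
and $\iota\colon\A\to\K$ is a symmetric monoidal functor. In $\bCsp(\A)$ there is an adjunction $\iota f\dashv f^\dagger$, whose unit and counit have apex maps $f$ and $b+_ab\to b$. If $f$ is an epimorphism, then $\iota f\circ f^\dagger\cong 1_b$. Every object $a$ is self-dual, with coevaluation $0\to a\leftarrow a+a$ and evaluation $a+a\to a\leftarrow 0$.

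A monoid $(B,\mu,\eta)$ in an ordinary monoidal category is \define{separable} if $\mu$ has a section $\delta$ that is a map of bimodules. We put $e=\delta\eta$ and write $e=e_1\otimes e_2$ in element notation, so that $\delta\mu(x\otimes y)=xe_1\otimes e_2y$. A \define{special commutative Frobenius monoid} is a commutative monoid and a cocommutative comonoid $(B,\delta,\epsilon)$ satisfying
\[
(1\otimes\mu)(\delta\otimes1)=\delta\mu,\qquad \mu\delta=1 .
\]
Such a monoid is separable. Every object of $h\K$ is one, with $\mu=\iota\nabla$ and $\delta=\nabla^\dagger$ for the codiagonal $\nabla$.

Call an algebra in an $\infty$-category $\C$ separable if it is separable in $h\C$. The following fact is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:sep}
For every symmetric monoidal $\infty$-category $\C$, the functor $\CAlg(\C)^{\sep}\to\CAlg(h\C)^{\sep}$ between the full subcategories of separable commutative algebras is an equivalence.
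\end{proposition}

The \define{telescope} of an endomorphism $\varphi$ of $X$ is the sequence $X\xrightarrow{\varphi}X\xrightarrow{\varphi}\cdots$. Telescopes let us split idempotents without checking their coherence.

\begin{lemma}\label{lem:tel}
Let $r\colon X\to Y$ and $s\colon Y\to X$ be morphisms in an $\infty$-category with $rs\simeq1$, and let $\varphi\simeq sr$. The telescope of $\varphi$ has a cocone with vertex $Y$ whose components are all homotopic to $r$. Any such cocone is a colimit and is preserved by every functor.
\end{lemma}

\begin{proof}
A cocone exists because $r\varphi\simeq r$ and the indexing category is free. The hypotheses are preserved by functors, so by the Yoneda embedding it suffices to treat spaces. The map from the colimit to $Y$ is then surjective on components and homotopy groups because $r$ has a section. It is injective because $\varphi$ identifies whatever $r$ identifies.
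\end{proof}

Because $\A$ is cocartesian, symmetric monoidal functors $\A\to\C$ are the same as functors $\A\to\CAlg(\C)$ preserving finite coproducts \cite[\S\S2.4.3, 3.2.4]{HA}. We use this identification freely.

\begin{definition}
Let $\PP$ be a presentably symmetric monoidal $\infty$-category. A symmetric monoidal functor $F\colon\A\to\PP$ is \define{finite \'etale} if it preserves pushouts as a functor to $\CAlg(\PP)$ and, for every morphism $a\to b$, the $Fa$-module $Fb$ is dualizable.
\end{definition}

\subsection{The Coherence Theorem}

\begin{theorem}\label{thm:main}
Let $\A$ be a small category with finite colimits and let $\C$ be a symmetric monoidal $\infty$-category.
\begin{enumerate}[(a)]
\item The space of symmetric monoidal extensions of a symmetric monoidal functor $F\colon\A\to\C$ along $\iota\colon\A\to\Csp(\A)$ is empty or contractible. The following are equivalent:
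\begin{enumerate}[(i)]
\item $F$ extends to a symmetric monoidal functor $\Csp(\A)\to\C$;
\item $hF$ extends to a symmetric monoidal functor $h\Csp(\A)\to h\C$;
\item $F$ is finite \'etale as a functor to $\PSh(\C)$.
\end{enumerate}
\item The map $\Map^\otimes(\Csp(\A),\C)\to\Map^\otimes(h\Csp(\A),h\C)$ is an equivalence.
\end{enumerate}
\end{theorem}

For $\A=\Fin$, the target in (b) is described by the theorem of Lack and of Rosebrugh, Sabadini, and Walters quoted above. We obtain its extension to all dimensions.

\begin{corollary}\label{cor:lack}
The space of symmetric monoidal functors $\Csp(\Fin)\to\C$ is equivalent to the groupoid of special commutative Frobenius monoids in the ordinary category $h\C$.
\end{corollary}

\begin{example}
The special law cannot be dropped. The bicategory of finite semisimple $\mathbb C$-linear categories has matrices of natural numbers as its homotopy category. There the group rig $\mathbb N[\mathbb Z/2]$ is a commutative Frobenius monoid that is not special. It lifts both to the representations of $\mathbb Z/2$ and to super vector spaces, which are inequivalent as symmetric monoidal categories.
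\end{example}

We split the proof into four lemmas. The first extracts the finite \'etale condition from the homotopy category.

\begin{lemma}\label{lem:recog}
Let $\PP$ be presentably symmetric monoidal and $F\colon\A\to\PP$ symmetric monoidal. If $hF$ extends to a symmetric monoidal functor $H\colon h\K\to h\PP$, then $F$ is finite \'etale.
\end{lemma}

\begin{proof}
Fix $a\in\A$ and put $B=Fa$ and $E=B\otimes B$. Then $B$ is separable, with $e=H(0\to a\leftarrow a+a)$. Multiplication by $e$ is an $E$-linear endomorphism $\varphi$ of $E$ whose underlying map is $\delta\mu$. An $E$-linear map out of $E$ is determined by its value on the unit, so $\mu\varphi\simeq\mu$ as $E$-linear maps. By Lemma~\ref{lem:tel}, $B$ is the colimit of the telescope of $\varphi$ in $\Mod_E(\PP)$, with all components $\mu$.

Let $d$ be the pushout of $b\leftarrow a\to c$ and let $q\colon b+c\to d$ be the quotient map. Then
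\[
Fb\otimes_BFc\simeq F(b+c)\otimes_EB
\]
is the colimit of the telescope of multiplication by $e$ on $F(b+c)$. The comparison map to $Fd$ restricts to $Fq$ at every stage. Composing cospans shows that multiplication by $e$ is
\[
H(b+c\xrightarrow{q}d\xleftarrow{q}b+c)=H(q^\dagger)\circ Fq .
\]
Since $q$ is an epimorphism, $Fq\circ H(q^\dagger)=1$. By Lemma~\ref{lem:tel}, the comparison map is an equivalence. So $F$ preserves pushouts.

The space $\Map_E(B,E)$ is the limit of the tower of spaces $\Map(\one,E)$ under multiplication by $e$. Since $e^2\simeq e$, the constant sequence $e$ lifts to a point of this limit. This is an $E$-linear map $\sigma\colon B\to E$ with $\sigma\mu\simeq\varphi$. In $h\PP$ we have $\mu\sigma\mu=\mu$, and $\mu$ is a split epimorphism, so $\mu\sigma$ is an equivalence. Hence $B$ is a retract of $B\otimes B$ as a bimodule. Tensoring over $B$, every $B$-module $Y$ is a retract of the free module $B\otimes Y$. Now $Fb$ is dualizable in $\PP$, because $b$ is dualizable in $h\K$. So for any $a\to b$, the $B$-module $Fb$ is a retract of a dualizable module, and is dualizable.
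\end{proof}

To construct extensions, we use two known results about a symmetric monoidal $(\infty,2)$-category $\U$.

\begin{enumerate}
\item[(U)] Let $\Phi\colon\A\to\U$ be symmetric monoidal. Suppose each $\Phi f$ has a right adjoint $(\Phi f)^R$ and the mate of the image of each pushout square is invertible. Then $\Phi$ extends to a symmetric monoidal 2-functor $\bCsp(\A)\to\U$, which sends a cospan with legs $i,o$ to $(\Phi o)^R\circ\Phi i$ \cite{GR,Macpherson}; see also \cite{Neuhauser}.

\item[(T)] Let $\U^{\dbl}$ be the $\infty$-category of dualizable objects and left adjoint 1-morphisms, and $\Omega\U$ the $\infty$-category of endomorphisms of the unit. There is a symmetric monoidal functor $\dim\colon\U^{\dbl}\to\Omega\U$, natural in symmetric monoidal 2-functors. It sends $X$ to $\tr(1_X)$ and a left adjoint $f\colon X\to Y$ to
\[
\tr(1_X)\to\tr(f^Rf)\simeq\tr(ff^R)\to\tr(1_Y).
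\]
See \cite[\S2]{HSS} and \cite[\S2]{CCRY}.
\end{enumerate}

\begin{lemma}\label{lem:extend}
Every finite \'etale functor $F\colon\A\to\PP$ extends to a symmetric monoidal functor $\K\to\PP$.
\end{lemma}

\begin{proof}
Let $\U$ be the $(\infty,2)$-category of presentable $\PP$-modules, so that $\Omega\U\simeq\PP$. The assignment $a\mapsto\Mod_{Fa}(\PP)$, with extension of scalars on morphisms, is a symmetric monoidal functor $\A\to\U$ \cite[\S4.8.5]{HA}. Restriction of scalars is a right adjoint in $\U$. The mate of a pushout square has components $Fc\otimes_{Fa}Y\to Fd\otimes_{Fb}Y$, which are equivalences because $F$ preserves pushouts. By (U), we get a symmetric monoidal 2-functor $\Psi\colon\bCsp(\A)\to\U$.

Restriction along $Fa\to Fb$ has the further right adjoint $\Hom_{Fa}(Fb,-)$. This functor is $\PP$-linear and preserves colimits because $Fb$ is dualizable over $Fa$. So $\Psi$ sends \emph{every} cospan to a left adjoint in $\U$. It also sends every object to a dualizable one. We can therefore define a symmetric monoidal functor
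\[
G\colon\K\xrightarrow{\ \Psi\ }\U^{\dbl}\xrightarrow{\ \dim\ }\PP .
\]
It remains to prove that $G\iota\simeq F$.

The functor $\iota$ lands in $\bCsp(\A)^{\dbl}$, and $\Omega\bCsp(\A)=\A$. By naturality in (T), we have $G\iota\simeq\Omega\Psi\circ\dim\circ\,\iota$. We compute $\dim\circ\,\iota\colon\A\to\A$; compare \cite[\S3]{CCRY}. The trace of a cospan from $a$ to itself is the coequalizer of its legs. So $\dim(a)=a$. For $f\colon a\to b$, the traces of $f^\dagger\circ\iota f$ and of $\iota f\circ f^\dagger$ are both canonically $b$, the unit induces $f$, and the counit induces $1_b$. Thus $\dim\circ\,\iota$ is naturally isomorphic to the identity. The isomorphism is monoidal because $\A$ is cocartesian. Hence $G\iota\simeq\Omega\Psi$ as symmetric monoidal functors.

For $m\in\A$, let $p\colon0\to m$. The object $m$ of $\Omega\bCsp(\A)$, with the codiagonal as multiplication, is the monad of the adjunction $\iota p\dashv p^\dagger$. Here we use that composition and tensor product agree on endomorphisms of the unit. So $\Omega\Psi(m)$, as a monoid in $h\PP$, is the monad of the free-forgetful adjunction $\PP\rightleftarrows\Mod_{Fm}(\PP)$, which is the monoid $Fm$. A morphism $f\colon m\to m'$, viewed as a 2-cell, is the unit of $\iota f\dashv f^\dagger$ whiskered by $\iota p$ and $p^\dagger$. Its image is the unit of extension of scalars at $Fm$, which is $Ff$.

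So $G\iota$ and $F$ are isomorphic as functors $\A\to\CAlg(h\PP)$. The values of $G\iota$ are separable because the objects of $h\K$ are, and hence so are the values of $F$. By the full faithfulness in Proposition~\ref{prop:sep}, $G\iota\simeq F$ as functors to $\CAlg(\PP)$.
\end{proof}

The uniqueness of extensions will follow from their existence, together with the next lemma. Its content is that every cospan is a partial trace of a morphism of $\A$.

\begin{lemma}\label{lem:rigid}
Every symmetric monoidal functor $\Theta\colon\K\to\K$ with a monoidal equivalence $\Theta\iota\simeq\iota$ is an equivalence.
\end{lemma}

\begin{proof}
The functor $\Theta$ is essentially surjective. By duality, it is enough to show that it induces an equivalence on $\Map_\K(a,0)$ for each $a$. This space is the groupoid $(a/\A)^\simeq$ of morphisms $i\colon a\to m$.

For an object $x$ of a symmetric monoidal $\infty$-category $\C$, let $T(\C,x)$ be the space of pairs $(m,\,g\colon x\otimes m\to m)$. Suppose all objects of $\C$ are dualizable. Duality data on an object form a contractible space \cite[\S4.6.1]{HA}, so the partial trace over $m$ is a map $T(\C,x)\to\Map_\C(x,\one)$ that commutes with symmetric monoidal functors. Consider the composite
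\[
t\colon(a/\A)^\simeq\xrightarrow{\ i\mapsto(m,[i,1])\ }T(\A,a)\xrightarrow{\ \iota\ }T(\K,a)\longrightarrow\Map_\K(a,0).
\]
Use the self-duality of $m$ described above, which is natural in isomorphisms of $m$. The apex of $t(i)$ is then the pushout of
\[
a+m\xleftarrow{\ 1+\nabla\ }a+m+m\xrightarrow{\ [i,1,1]\ }m .
\]
The right map factors through the left one, which is an epimorphism, so this pushout is $m$. Thus $t(i)\cong(a\xrightarrow{i}m\leftarrow0)$ naturally in $i$, and $t$ is an equivalence. Since $\Theta$ commutes with $\iota$ and with partial traces, $\Theta t\simeq t$. Hence $\Theta$ is an equivalence on $\Map_\K(a,0)$.
\end{proof}

\begin{lemma}\label{lem:epi}
The functor $\iota\colon\A\to\K$ is an epimorphism of symmetric monoidal $\infty$-categories. That is, every space of extensions along $\iota$ is empty or contractible.
\end{lemma}

\begin{proof}
Let $G_0,G_1\colon\K\to\C$ be symmetric monoidal functors and $\gamma\colon G_0\iota\simeq G_1\iota$ a monoidal equivalence. We first show that $G_0$ and $G_1$ are homotopic under $\A$.

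Let $\Q$ be the equalizer of the induced functors $\PSh(\K)\rightrightarrows\PSh(\C)$ among presentably symmetric monoidal $\infty$-categories. It is computed on underlying $\infty$-categories, so an object of $\Q$ is a presheaf on $\K$ with an equivalence between its two images. The pair $(\iota,\gamma)$ defines a symmetric monoidal functor $F\colon\A\to\Q$.

We claim that $F$ is finite \'etale. Its projection to $\PSh(\K)$ is so by Lemma~\ref{lem:recog}. The projection $\Q\to\PSh(\K)$ is conservative and preserves relative tensor products, so $F$ preserves pushouts. Moreover, $\Mod_{Fa}(\Q)$ is the equalizer of the corresponding module categories. An object in a limit of symmetric monoidal $\infty$-categories is dualizable if its projections are \cite[Proposition 4.6.1.11]{HA}. This proves the claim.

By Lemma~\ref{lem:extend}, $F$ extends to a functor $\K\to\Q$. Its projection to $\PSh(\K)$ takes representable values, since $\iota$ is essentially surjective. So the extension consists of a functor $\Theta\colon\K\to\K$ under $\A$ and a homotopy $G_0\Theta\simeq G_1\Theta$ restricting to $\gamma$. By Lemma~\ref{lem:rigid}, $\Theta$ is an equivalence. Thus $G_0\simeq G_1$ under $\A$.

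Apply this to the two coprojections into the pushout $\K\sqcup_\A\K$. It follows that, for any space $X$ of extensions along $\iota$, the two projections $X\times X\to X$ are homotopic. Such a space is empty or contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion of (a) is Lemma~\ref{lem:epi}. Clearly (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{lem:recog}. Given (iii), Lemma~\ref{lem:extend} provides an extension $\K\to\PSh(\C)$. It lands in $\C$ because $\iota$ is essentially surjective, which gives (i).

For (b), note that $\Map^\otimes(h\K,h\C)=\Map^\otimes(\K,h\C)$. Consider the square
\[
\begin{array}{ccc}
\Map^\otimes(\K,\C)&\longrightarrow&\Map^\otimes(\K,h\C)\\
\downarrow&&\downarrow\\
\Map^\otimes(\A,\C)^{\sep}&\longrightarrow&\Map^\otimes(\A,h\C)^{\sep},
\end{array}
\]
whose bottom row consists of the functors with separable values. The bottom map is an equivalence by Proposition~\ref{prop:sep}. The vertical maps are inclusions of components by Lemma~\ref{lem:epi}. Their images correspond because (i) is equivalent to (ii).
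\end{proof}

\section{Open Systems as Algebras over Cospans}\label{sec:open}

Theorem~\ref{thm:main} describes the functors out of the pure wiring. We now add the systems being wired. Because every object of $\K$ is dualizable, they can be encoded by a single commutative algebra.

\subsection{Hypergraph $\infty$-Categories}

An \define{$\A$-hypergraph $\infty$-category} is a symmetric monoidal $\infty$-category $\C$ with an essentially surjective symmetric monoidal functor $h\K\to h\C$. A map between two of them is a symmetric monoidal functor with a compatible isomorphism on homotopy categories. The definition involves no coherence data beyond the monoidal structure of $\C$.

When $\A=\Fin/\Lambda$ for a set $\Lambda$, the extra structure is a $\Lambda$-indexed family of special commutative Frobenius monoids in $h\C$ whose tensor products exhaust the objects up to equivalence \cite{FS}. For ordinary $\C$, the next theorem is that of Fong and Spivak with a fixed set of labels.

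\begin{theorem}\label{thm:FS}
The $\infty$-category of $\A$-hypergraph $\infty$-categories is equivalent to that of lax symmetric monoidal functors $\Csp(\A)\to\Spc$.
\end{theorem}

Lax symmetric monoidal functors $\K\to\Spc$ are commutative algebras for Day convolution on $\Fun(\K,\Spc)$. Each symmetric monoidal functor $G\colon\K\to\C$ determines one, namely $\Gamma(\C)=\Map_\C(\one,G(-))$. The inverse construction is the familiar Kleisli category.

\begin{lemma}\label{lem:kleisli}
The functor $\Gamma$, defined on symmetric monoidal $\infty$-categories under $\K$, has a left adjoint $R\mapsto\K_R$. The unit is an equivalence. The counit at $G\colon\K\to\C$ is an equivalence if and only if $G$ is essentially surjective.
\end{lemma}

\begin{proof}
Let $\K_R^{\op}$ be the full subcategory of $\Mod_R(\Fun(\K,\Spc))$ on the free modules $R\otimes\Map_\K(a,-)$. It is closed under tensor products. Its objects corepresent the evaluation functors, which preserve colimits and are jointly conservative. So the module category is $\PSh(\K_R^{\op})$.

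By \cite[\S4.8.5]{HA}, the colimit-preserving symmetric monoidal functors from the module category to $\Fun(\C,\Spc)$ that extend $G_!$ correspond to algebra maps $R\to G^*\one=\Gamma(\C)$. Such a functor sends $R\otimes\Map_\K(a,-)$ to $\Map_\C(Ga,-)$, so it is the same as a functor $\K_R\to\C$ under $\K$. This is the adjunction.

The unit is an equivalence because $\Map_{\K_R}(0,a)\simeq R(a)$. By a triangle identity, the counit is an equivalence on spaces of maps out of $0$. It is then fully faithful by duality, and its essential image is that of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FS}]
By Theorem~\ref{thm:main}(b), $\A$-hypergraph $\infty$-categories form the full subcategory of symmetric monoidal $\infty$-categories under $\K$ on the essentially surjective functors. Now apply Lemma~\ref{lem:kleisli}.
\end{proof}

\subsection{The Universal Property of Decorated Cospans}

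Let $D\colon(\A,+)\to(\mathbf{Cat},\times)$ be a symmetric lax monoidal pseudofunctor. Cospans $a\to m\leftarrow b$ decorated by objects of $D(m)$ form a symmetric monoidal equipment \cite{BCV}. Write $\Csp_D(\A)$ for its underlying $\infty$-category, and $D^\simeq\colon\A\to\Spc$ for the functor of maximal subgroupoids.

\begin{theorem}\label{thm:dec}
The space of symmetric monoidal functors $\Csp_D(\A)\to\C$ is equivalent to the space of pairs consisting of
\begin{itemize}[noitemsep]
\item a symmetric monoidal functor $H\colon h\Csp(\A)\to h\C$ of ordinary categories, and
\item a monoidal natural transformation $D^\simeq\Rightarrow\Map_\C(\one,\widetilde H\iota(-))$, where $\widetilde H$ is the unique lift of $H$.
\end{itemize}
\end{theorem}

The relation between decorations and Kan extension used below appears, for ordinary categories, in the work of Fong and Sarazola \cite{FSa}.

\begin{proof}
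Equipping cospans with the unit decoration gives an essentially surjective symmetric monoidal functor $\K\to\Csp_D(\A)$ \cite{Baez}. Put $R=\Gamma(\Csp_D(\A))$, so that $R(b)$ is the groupoid of pairs $(b\to n,\ s\in D(n))$.

Sending $(m,s)$ to $(0\to m=m,\ s)$ is a symmetric monoidal functor from $\int D$ to the category of proarrows. It takes opcartesian morphisms to extension cells. It therefore defines a monoidal transformation $\theta\colon D^\simeq\Rightarrow R\iota$.

We claim that $\theta$ exhibits $R$ as the left Kan extension $\iota_!D^\simeq$. Naturally in $m\in\A^{\op}$, we have
\[
\Map_\K(\iota m,b)\simeq\colim_{(b\to n)\in(b/\A)^\simeq}\A(m,n).
\]
The coend formula then gives $(\iota_!D^\simeq)(b)\simeq\colim_{(b\to n)}D(n)^\simeq$. The map to $R(b)$ induced by $\theta$ sends $(o\colon b\to n,\ s)$ to $o^\dagger\circ\theta(s)$. By the composition law for decorated cospans, this is naturally isomorphic to $(0\to n\leftarrow b,\ s)$. The claim follows.

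The functor $\iota_!$ is symmetric monoidal for Day convolution, so it is also left adjoint to restriction on commutative algebras. By Lemma~\ref{lem:kleisli}, $\Csp_D(\A)\simeq\K_R$, and the extensions to it of any $G\colon\K\to\C$ form the space
\[
\Map_{\CAlg}(\iota_!D^\simeq,\Gamma(\C))\simeq\Map_{\CAlg}(D^\simeq,\Gamma(\C)\circ\iota).
\]
Finally, Theorem~\ref{thm:main}(b) identifies the functors $G$ with the functors $H$.
\end{proof}

\subsection{Application: Semantics for Open Networks}

Fix a set $J$ of components and an object $w_j\in\A$ of ports for each $j\in J$. A \define{network} is an object $m\in\A$ together with a finite set over $S(m)=\coprod_j\A(w_j,m)$. Networks form the total category $\int D$ of the pseudofunctor $D(m)=\Fin/S(m)$, which is lax monoidal under disjoint union. \define{Open networks} are the structured cospans for the functor $\A\to\int D$ that assigns the empty set of components. Since $D$ takes values in finitely cocomplete categories and finite-colimit-preserving functors, these agree with the $D$-decorated cospans \cite{BCV}.

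\begin{corollary}\label{cor:net}
The space of symmetric monoidal functors from open networks to $\C$ is a fibration over the groupoid $\Map^\otimes(h\Csp(\A),h\C)$, with fiber $\prod_{j\in J}\Map_\C(\one,Hw_j)$ over $H$.
\end{corollary}

\begin{proof}
As $\A$ is cocartesian, Day convolution on $\Fun(\A,\Spc)$ is the pointwise product. The groupoid of finite sets over a set is the free commutative monoid in $\Spc$ on that set. So $D^\simeq$ is the free commutative algebra on $S$. Apply Theorem~\ref{thm:dec} and the Yoneda lemma.
\end{proof}

Take $\A=\Fin$ and a single component with two ports. The networks are then finite directed graphs. A coherent semantics for open graphs in $\C$ is exactly a special commutative Frobenius monoid $X$ in $h\C$ together with one morphism $X\to X$ in $\C$. This extends the description of open graphs in \cite{RSW} to all dimensions. Taking $J=(0,\infty)$ gives resistor circuits, and taking $J=\mathbb N\times\mathbb N$ with $w_{(p,q)}=p+q$ gives Petri nets with ordered arcs. In each case, every symmetric monoidal functor from isomorphism classes of open networks to $h\C$ lifts to $\C$.

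\section{Cospans as a Free Equipment}\label{sec:equip}

So far we have discarded noninvertible cells. They can be recovered when the forward legs are interpreted by arrows of an equipment, and again unspecified isomorphisms suffice. An arrow $f$ of an equipment has a companion $f_!$ and a conjoint $f^*$, with $f_!\dashv f^*$. Let $\dCsp(\A)$ be the double category of cospans.

\begin{theorem}\label{thm:equip}
Let $\D$ be a symmetric monoidal equipment and $F\colon\A\to\D_0$ a symmetric monoidal functor. Then $F$ extends to a symmetric monoidal double functor $\dCsp(\A)\to\D$ if and only if, for every pushout square $g'f=f'g$, there is some isomorphism of proarrows
\[
(Fg)_!(Ff)^*\cong(Ff')^*(Fg')_! .
\]
The extension is unique up to unique isomorphism. In particular, symmetric monoidal double functors $\dCsp(\Fin)\to\D$ correspond to commutative monoids $(x,\mu,\eta)$ in $\D_0$ for which there exist isomorphisms
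\[
\mu_!\mu^*\cong1,\qquad(1\otimes\mu_!)(\mu^*\otimes1)\cong\mu^*\mu_! .
\]
\end{theorem}

\begin{proof}
We suppress $F$. We use the dual of the universal property of Dawson, Par\'e, and Pronk \cite{DPP}: restriction is an equivalence from normal lax double functors $\dCsp(\A)\to\D$ to functors $\A\to\D_0$. The extension sends a cospan with legs $i,o$ to $o^*i_!$. Its laxators are whiskered mates $g_!f^*\to f'^*g'_!$ of pushout squares, so it is pseudo exactly when these mates are invertible. Since $\dCsp(\A^n)=\dCsp(\A)^n$, the same equivalence transports symmetric monoidal structures. So it suffices to show that the given isomorphisms force the mates to be invertible.

If $q$ is an epimorphism, its pushout along itself gives $q_!q^*\cong1$. An adjunction admitting such an isomorphism has invertible counit \cite[Lemma A1.1.1]{Elephant}. Next, consider a pushout square in which $f$, and hence $f'$, is an epimorphism. Its mate is
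\[
g_!f^*\longrightarrow f'^*f'_!g_!f^*\cong f'^*g'_!f_!f^*\longrightarrow f'^*g'_! .
\]
The last map is a whiskered counit, so is invertible. The first is the unit of $f'_!\dashv f'^*$ whiskered by a proarrow isomorphic to $f'^*g'_!$. It is invertible by a triangle identity.

A general $f\colon a\to b$ factors as the coprojection $a\to a+b$ followed by the split epimorphism $[f,1]$. The pushout of the coprojection along $g$ is the square formed by tensoring $g$ with $0\to b$. Its mate is an interchange isomorphism. Mates respect pasting, so all of them are invertible.

For $\A=\Fin$, the functor $F$ is a commutative monoid in $\D_0$. The two displayed isomorphisms make $(x,\mu_!,\eta_!,\mu^*,\eta^*)$ a special commutative Frobenius monoid among isomorphism classes of proarrows. The resulting functor on $h\Csp(\Fin)$ \cite{Lack,RSW} sends $\iota f$ to $f_!$ and $f^\dagger$ to $f^*$, as one checks on generators. This supplies isomorphisms for all pushout squares.
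\end{proof}

\section{Conclusion}

We have shown that the wiring of open systems is determined, in every dimension, by its isomorphism classes. A special commutative Frobenius monoid in a homotopy category is coherent in exactly one way. The same holds for any symmetric monoidal functor on cospans in a category with finite colimits. As a result, hypergraph structure on a bicategory or $\infty$-category can be defined and checked entirely in the homotopy category, and coherent semantics for open networks can be specified on generators.

Two limits should be noted. Theorem~\ref{thm:dec} concerns only the invertible cells between decorated cospans. A version for all cells should combine it with Theorem~\ref{thm:equip} and with the double Grothendieck construction of \cite{Patterson}, but we have not proved one. Also, our proof uses that $\A$ is an ordinary category, so that codiagonals are epimorphisms. Homotopy pushouts destroy the special law \cite{KS}, and the theorem makes no claim about them.

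\appendix

\section{Separable Algebras}\label{app}

This appendix proves Proposition~\ref{prop:sep}. Ramzi proved it for additive $\C$ \cite[Theorem B]{Ramzi}, but we must apply it to categories such as $\K$, which are not additive. We follow his outline, treating maps first, then associative structures, and then commutative ones. Only Lemma~\ref{lem:exist} needs a substantially different argument, and that lemma is not used in part (a) of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:maps}
Let $\PP$ be presentably symmetric monoidal and let $B,R\in\Alg(\PP)$ with $B$ separable. The map
\[
\Map_{\Alg(\PP)}(B,R)\to\Hom_{\Alg(h\PP)}(B,R)
\]
is surjective. It is an equivalence if $R$ is commutative in $h\PP$.
\end{lemma}

\begin{proof}
Let $\M=\RMod_R(\PP)$, which is left-tensored over $\PP$. The endomorphism algebra of $R\in\M$ is $R$. So the space of algebra maps $B\to R$ is the fiber of $\LMod_B(\M)^\simeq\to\M^\simeq$ over $R$ \cite[\S4.7.1]{HA}.

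A homomorphism $f$ in $h\PP$ gives an action $\alpha\colon B\otimes R\to R$ in $h\M$. The map $s=(1\otimes\alpha)(e\otimes1)$ is a section of $\alpha$, and both maps are $B$-linear in $h\M$. Let $\varphi$ be the endomorphism of the free module $B\otimes R\in\LMod_B(\M)$ that extends $s$. Its underlying map is $s\alpha$. By Lemma~\ref{lem:tel}, the colimit of its telescope is a $B$-module structure on $R$ for which $\alpha$ is linear. As $\alpha$ is a split epimorphism, this action agrees with $\alpha$ in $h\M$. So $f$ lifts.

Now suppose $R$ is commutative in $h\PP$. Let $R_0$ and $R_1$ be the modules given by any two lifts of $f$. The action map $B\otimes R\to R_0$ is linear and is unchanged by precomposition with $\varphi$, as one checks on generators. So $R_0$ is the colimit of the telescope of $\varphi$ in $\LMod_B(\M)$. Hence $\Map_B(R_0,R_1)$ is the limit of a tower of copies of $\Map_\M(R,R)=\Map_\PP(\one,R)$, and the projection to the first term is the forgetful map. The transition maps are induced by the endomorphism
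\[
r\mapsto f(e_1)\,r\,f(e_2)
\]
of $R$. By commutativity and $e_1e_2=1$, this is the identity in $h\PP$. So the forgetful map is an equivalence. Its fiber over the identity is the space of paths between the two lifts, which is therefore contractible.
\end{proof}

\begin{lemma}\label{lem:exist}
Every separable monoid $B$ in $h\C$ lifts to an object of $\Alg(\C)$.
\end{lemma}

\begin{proof}
Let $\C_n$ be obtained by $n$-truncating the mapping spaces of $\C$. Then $\C_0=h\C$ and $\C=\lim_n\C_n$ as symmetric monoidal $\infty$-categories. So it suffices, for $n\geq1$, to lift an algebra structure on $B$ from $\C_{n-1}$ to $\C_n$.

Put $\PP=\PSh(\C_n)$ and let $\tau\colon\PP\to\PP'$ be pointwise $(n-1)$-truncation. This is a symmetric monoidal localization, and $\C_{n-1}$ is the full subcategory of $\PP'$ on the truncated representables. Thus $\tau B$ is an algebra in $\PP'$. We will embed $B$ in an endomorphism algebra $Z$ and recover it as a pullback.

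\emph{Step 1: an action of $B$.} Let $\M$ be the $\infty$-category of pairs $(Y\in\PP,\ Y\otimes B\to Y)$. It is the pullback of $\Fun(\Delta^1,\PP)\to\PP\times\PP$ along $(-\otimes B,1)$, so it is a presentable left $\PP$-module. The forgetful functor $U\colon\M\to\PP$ is linear and conservative and preserves colimits. Mapping spaces in $\M$ are equalizers
\begin{equation}\label{eq:eq}
\Map_\M(W,Y)\longrightarrow\Map_\PP(UW,UY)\rightrightarrows\Map_\PP(UW\otimes B,UY).
\end{equation}
Let $N=(B,\mu)\in\M$. Any associativity homotopy makes $\mu$ into a morphism $\alpha\colon B\otimes N\to N$ in $\M$, although $\alpha$ need not be an action in $h\M$. Define
\[
\varphi=(\mu\otimes\alpha)(1\otimes e\otimes1)\colon B\otimes N\to B\otimes N .
\]
This is an endomorphism of the free left $B$-module in $h\M$, and $U\varphi=\delta\mu$.

Let $N'$ be the colimit of the telescope of $\varphi$ in $\M$. By Lemma~\ref{lem:tel}, $UN'\simeq B$ with components $\mu$, and this colimit in $\PP$ is preserved by every functor. Filtered colimits of spaces commute with the equalizers \eqref{eq:eq}, so every functor $\Map_\M(W,-)$ preserves the colimit $N'$. Hence $N'$ is isomorphic to the telescope in the ordinary category $\mathrm{Ind}(h\M)$.

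The telescope consists of $B$-modules and linear maps. So $N'$ is a $B$-module in $h\M$ and $B\otimes N\to N'$ is linear. The composite $N\xrightarrow{\eta\otimes1}B\otimes N\to N'$ is an equivalence because $U$ is conservative. Transporting along it gives an action $\alpha'$ of $B$ on $N$ in $h\M$. We have $U\alpha'=\mu$, because $\mu\colon B\otimes B\to B$ is linear for $U\alpha'$.

Let $Z\in\Alg(\PP)$ be the endomorphism algebra of $N$, so that $Z(X)=\Map_\M(X\otimes N,N)$ for $X\in\C_n$ \cite[\S4.7.1]{HA}. The action $\alpha'$ corresponds to a homomorphism $\ell\colon B\to Z$ in $h\PP$.

\emph{Step 2: $\ell$ is an isomorphism on $\pi_n$.} Fix $X\in\C_n$. By \eqref{eq:eq}, $Z(X)$ is an equalizer of $n$-truncated spaces. So it is $n$-truncated, and $U\colon Z(X)\to\Map(X\otimes B,B)$ is injective on $\pi_n$ at every basepoint. Define $v\colon Z(X)\to B(X)$ by $v(z)=Uz\circ(1\otimes\eta)$. Then $v\ell\simeq1$, since $U\alpha'=\mu$.

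Each $z\in Z(X)$ carries a homotopy $Uz\circ(1\otimes\mu)\simeq\mu\circ(Uz\otimes1)$. Precomposing with $1\otimes\eta\otimes1$ gives $Uz\simeq\mu\circ(v(z)\otimes1)$, naturally in $z$. So $U$ factors through $v$, and $v$ is injective on $\pi_n$. Together with $v\ell\simeq1$, this shows that $\ell$ is bijective on $\pi_n$ at every basepoint.

\emph{Step 3: the lift.} The fibers of $B(X)\to\tau B(X)$ and $Z(X)\to\tau Z(X)$ are Eilenberg--Mac Lane spaces for these groups $\pi_n$. By Step 2,
\[
B\simeq\tau B\times_{\tau Z}Z
\]
in $\PP$. By Lemma~\ref{lem:maps}, applied in $\PP'$, the homomorphism $\tau\ell$ lifts to a map of algebras $\tau B\to\tau Z$. The inclusion $\PP'\subseteq\PP$ is lax monoidal and $Z\to\tau Z$ is an algebra map, so we can form this pullback in $\Alg(\PP)$. It is an algebra structure on the representable presheaf $B$, and hence an algebra in $\C_n$. Its projection to $\tau B$ identifies its truncation with the given algebra.
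\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Let $\mathcal E\subseteq\Alg(\C)$ be the full subcategory of algebras that are commutative and separable in $h\C$. It contains the unit and is closed under tensor products. The symmetric monoidal functor $\mathcal E\to\CAlg(h\C)^{\sep}$ is fully faithful by Lemma~\ref{lem:maps}, applied in $\PSh(\C)$. So the monoidal structure of $\mathcal E$ is cocartesian, and the forgetful functor $\CAlg(\mathcal E)\to\mathcal E$ is an equivalence \cite[\S2.4.3]{HA}. The equivalence $\CAlg(\Alg(\C))\simeq\CAlg(\C)$ identifies $\CAlg(\mathcal E)$ with $\CAlg(\C)^{\sep}$. This proves full faithfulness. Essential surjectivity is Lemma~\ref{lem:exist}.
\end{proof}

\end{document}
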